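\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem \ref{thm:fail}}
\newtheorem*{theoremB}{Theorem \ref{thm:wkl}}
\newtheorem*{theoremC}{Theorem \ref{thm:rt}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\leT}{\le_{\mathrm{T}}}
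\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Unique existence theorems can require weak K\"onig's lemma,
but only over $\Sigma^0_2$ collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Simpson, Tanaka and Yamazaki [Ann.\ Pure Appl.\ Logic 118 (2002), 87--114]
proved that $\wkl$ is conservative over $\rca$ for sentences
$\forall X\,\exists!Y\,\varphi$ with $\varphi$ arithmetical. We determine
the levels of the induction and collection hierarchy over which this remains
true. It fails over $\Sigma^0_2$ collection, and it holds over every other
level.

It follows that the recent $\Pi^1_1$-conservation theorem for
$\wkl+\RT^2_2$ over $\Sigma^0_2$ collection does not extend to unique
existence sentences. In contrast, we show that the conservation theorems for
Ramsey's theorem due to Cholak, Jockusch and Slaman and to Slaman and
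Yokoyama do extend to them.
\end{abstract}

By a theorem of Harrington (see \cite{sosoa}), weak K\"onig's lemma can be
eliminated from proofs of $\Pi^1_1$ sentences over $\rca$. Tanaka conjectured
that it can also be eliminated from proofs that a problem has exactly one
solution. More precisely, let a \emph{unique existence sentence} be a sentence
$\forall X\,\exists!Y\,\varphi(X,Y)$ with $\varphi$ arithmetical, and let
\emph{$\exists!$-conservative} mean conservative for such sentences. This is a
strengthening of $\Pi^1_1$-conservativity. After a partial result of Fernandes
\cite{fernandes}, Simpson, Tanaka and Yamazaki \cite{sty} proved that $\wkl$ is
$\exists!$-conservative over $\rca$. Further extensions of Harrington's theorem
were recently found by Freund and Uftring \cite{fu}.

Harrington's theorem itself is insensitive to the amount of induction in the
base theory. Let a \emph{level} be any of the schemes
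\[\IS^0_1,\ \BS^0_2,\ \IS^0_2,\ \BS^0_3,\ \IS^0_3,\ \ldots\]
By work of H\'ajek \cite{hajek}, $\wkl+\Gamma$ is $\Pi^1_1$-conservative over
$\rca+\Gamma$ for each level $\Gamma$. The corresponding question about unique
existence does not seem to have been settled.

\begin{question}\label{q:wkl}
Is $\wkl+\Gamma$ $\exists!$-conservative over $\rca+\Gamma$ for every level
$\Gamma$?
\end{question}

The levels above $\IS^0_1$ matter in reverse mathematics mainly because of
Ramsey's theorem for pairs. Its two-colour version $\RT^2_2$ implies $\BS^0_2$,
and the version $\RT^2_{<\infty}$ for arbitrarily many colours implies
$\BS^0_3$ \cite{hirst}. There are three principal $\Pi^1_1$-conservation
theorems in this area. Cholak, Jockusch and Slaman \cite{cjs} proved
conservativity of $\wkl+\RT^2_2+\IS^0_2$ over $\rca+\IS^0_2$. Slaman and
Yokoyama \cite{sy} proved conservativity of $\wkl+\RT^2_{<\infty}$ over
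$\rca+\BS^0_3$. Finally, Hwang has recently shown that $\RT^2_2$ is
$\Pi^1_1$-conservative over $\rca+\BS^0_2$ (see \cite[Section 1.1]{patey}); by
\cite{hajek,yokoyama}, the same then holds for $\wkl+\RT^2_2$.

\begin{question}\label{q:rt}
Do these conservation theorems for $\wkl$ with Ramsey's theorem extend to
unique existence sentences?
\end{question}

The answer to Question \ref{q:wkl} is negative, already for sentences without
the parameter $X$.

\begin{theorem}\label{thm:fail}
There is an arithmetical formula $\varphi(Y)$, with no other free variables,
such that $\wkl+\BS^0_2$ proves $\exists!Y\,\varphi(Y)$, but $\rca+\BS^0_2$
does not prove $\exists Y\,\varphi(Y)$.
\end{theorem}

One might expect the counterexample to lift to the higher collection schemes,
as results about $\BS^0_2$ usually do. However, $\BS^0_2$ turns out to be the
only exception.

\begin{theorem}\label{thm:wkl}
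If $\Gamma$ is a level other than $\BS^0_2$, then $\wkl+\Gamma$ is
$\exists!$-conservative over $\rca+\Gamma$.
\end{theorem}

Theorem \ref{thm:fail} immediately implies that $\wkl+\RT^2_2$ is not
$\exists!$-conservative over $\rca+\BS^0_2$. The other two cases of Question
\ref{q:rt} have a positive answer.

\begin{theorem}\label{thm:rt}
$\wkl+\RT^2_2+\IS^0_2$ is $\exists!$-conservative over $\rca+\IS^0_2$. For each
level $\Gamma$ from $\BS^0_3$ onwards, $\wkl+\RT^2_{<\infty}+\Gamma$ is
$\exists!$-conservative over $\rca+\Gamma$.
\end{theorem}

Theorems \ref{thm:fail} and \ref{thm:wkl} both come down to the problem of
choosing one set from each class of sets equal up to finite difference. In the
presence of a proper $\Sigma_2$-definable cut, there is a separation problem
whose solution is noncomputable but ``almost unique'', that is, unique up to
finite difference. Under $\BS^0_2$, its solutions correspond to coded subsets
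of the cut, and in a suitable model there are so few of those that the choice
can be made by a first-order formula. Once $\IS^0_2$ is available, a
counterexample would lead to a similar choice for subsets of the whole model,
and a category or measure argument rules that out.

The earlier result closest to Theorem \ref{thm:fail} is due to Simpson and
Yokoyama \cite{sy:weak}: without $\IS^0_2$, an infinite computable binary tree
with boundedly many extendible nodes of each length need not have a computable
path. In Theorem \ref{thm:wkl}, the case $\Gamma=\IS^0_1$ is of course the
theorem of \cite{sty}, and the idea of playing symmetry against uniqueness also
comes from that paper. The main new difficulty lies in the collection schemes.

Section 1 contains preliminaries. We study almost unique solutions in Section
2, and we prove Theorems \ref{thm:fail}, \ref{thm:wkl} and \ref{thm:rt} in
Sections 3, 4 and 5, respectively.

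\section{Preliminaries}

Our references for second- and first-order arithmetic are \cite{sosoa} and
\cite{hp}. Throughout, $M$ is a countable model of
$\mathrm{I}\Delta_0+\exp$, and $\omega$ is the set of standard numbers. A
\emph{cut} is a nonempty initial segment of $M$ closed under successor. A set
or sequence is \emph{$M$-finite} if it is coded by an element of $M$, and a set
is \emph{infinite} if it is unbounded. A set $Z\subseteq M$ is \emph{regular}
if all its bounded initial segments are $M$-finite. We identify sets with their
characteristic functions, and we write $\sd$ for symmetric difference.

A $\Sigma_n(Z)$ formula is a $\Sigma^0_n$ formula whose only set parameter is
$Z$. Number parameters are allowed unless we say otherwise, and bounded
formulas may involve exponentiation. We say that $Z$ \emph{computes} $Y$, or
$Y\leT Z$, if $Y$ is $\Delta_1(Z)$-definable. The $e$-th Turing functional is
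$\Phi_e$. For regular $Z$, the complete $\Sigma_m(Z)$ set is denoted by
$Z^{(m)}$, or by $Z'$ and $Z''$ when $m=1,2$.

If $\Gamma$ is $\IS^0_n$ with $n\ge0$ or $\BS^0_n$ with $n\ge1$, then
$\Gamma(Z)$ means that $Z$ is regular and $\tuple{M,Z}$ satisfies $\Gamma$.
Thus, $\IS^0_0(Z)$ simply says that $Z$ is regular. We write $\Gamma^{-m}$ for
the result of replacing $n$ by $n-m$, provided this is again one of these
schemes. The following facts are standard (see \cite{hp} and
\cite[Section 2]{iy}), and we use them freely.
\begin{itemize}
\item If $Z$ is regular, then $\Gamma(Z)$ is equivalent to
$\Gamma^{-m}(Z^{(m)})$.
\item If $\Gamma(Z)$ holds and $Y\leT Z$ is regular, then $\Gamma(Y)$ holds.
\item If $\Gamma$ is a level and $\Gamma(Z)$ holds, then the $Z$-computable
sets form a model of $\rca+\Gamma$. They are exactly the total
$\{0,1\}$-valued functions $\Phi^Z_e$ for $e\in M$.
\item If $\IS^0_n(Z)$ holds, then every bounded $\Sigma_n(Z)$ or $\Pi_n(Z)$ set
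is $M$-finite. In particular, it has a maximum unless it is empty.
\end{itemize}

We also need two known results about trees. Part (a) of the next lemma is due
to Harrington for $\IS^0_1$ \cite[Section IX.2]{sosoa}, and for the other
levels it follows from the formalized low basis theorem \cite{hajek}. For part
(b), see \cite[Lemma 3.2]{iso}.

\begin{lemma}\label{lem:known}
Let $\Gamma$ be a level and assume $\Gamma(Z)$.
\begin{itemize}
\item[(a)] Every infinite $Z$-computable binary tree has a path $G$ such that
$\Gamma(Z\oplus G)$.
\item[(b)] There is an infinite $Z$-computable binary tree such that, for each
of its paths $W$ with $\IS^0_1(W)$, the columns $W_j$, $j\in M$, form a model
of $\wkl$ and $W_0=Z$.
\end{itemize}
\end{lemma}

Some of our recursive constructions use an oracle for which $\Sigma_1$
induction may fail. Such a construction can run out of stages on a proper cut,
but only after it has gone through all of $M$.

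\begin{lemma}\label{lem:iterate}
Let $P$ be regular. Suppose we are given a $\Delta_0(P)$ set of ``states'', an
initial state $c_0$, and a $\Delta_0(P)$ relation under which each state $c$
has a ``successor'' state greater than $c$. Passing repeatedly to the least
such successor defines a sequence $(c_i)_{i\in J}$ cofinal in $M$, where $J$ is
a cut, possibly equal to $M$. Each $\tuple{c_0,\ldots,c_i}$ is $M$-finite, and
the relation $c_i=c$ is $\Delta_0(P)$.
\end{lemma}

\begin{proof}
Let $J$ consist of those $i$ for which some $M$-finite sequence
$\tuple{c_0,\ldots,c_i}$ obeys the rule. Such sequences agree with one another
by $\Delta_0(P)$ induction, and each of them can be extended. They are
increasing, so a sequence ending in $c$ is given by a subset of $[0,c]$. Hence
$c_i=c$ is $\Delta_0(P)$. If the $c_i$ were bounded, $J$ would be a proper
$\Delta_0(P)$-definable cut, which is impossible.
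\end{proof}

\section{Almost uniqueness}\label{sec:almost}

In this section, $\tuple{M,\X}$ is a model of $\rca+\BS^0_2$, the set $Z$
belongs to $\X$, and $I$ is a proper cut defined by a $\Sigma_2(Z)$ formula
$\exists u\,\forall v\,\theta(i,u,v)$ with $\theta$ bounded. We fix some
$b\in M\setminus I$.

For $i\in I$, let $d_i$ be the triple $\tuple{i,u,w}$ in which $u$ is least
such that $\forall v\,\theta(i,u,v)$, and $w$ is least such that
$\forall u'<u\,\exists v\le w\,\neg\theta(i,u',v)$. The set
\[D=\{d_i:i\in I\}\]
is $\Pi_1(Z)$, and $i$ is recovered from $d_i$ as its first coordinate
$(d_i)_0$. The \emph{trace} of $Y\subseteq M$ is $\{i\in I:d_i\in Y\}$.

One level lower, this representation of a cut by least witnesses was used by
Ko{\l}odziejczyk and Yokoyama \cite{ky}, who matched subsets of the
representing set with coded subsets of the cut. Part (c) of the next lemma is
the analogue of that correspondence, and it is an instance of the coding lemma
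of Chong and Mourad \cite{cm}.

\begin{lemma}\label{lem:D}
The set $D$ has the following properties:
\begin{itemize}
\item[(a)] a subset of $D$ is bounded in $M$ exactly if its trace is bounded in
$I$; in particular, $D$ is unbounded,
\item[(b)] every subset of $D$ which belongs to $\X$ is bounded,
\item[(c)] the trace of each $Y\in\X$ has the form $s\cap I$ for an $M$-finite
set $s$.
\end{itemize}
\end{lemma}

\begin{proof}
If $i\in I$, then $\{d_j:j\le i\}$ is bounded by $\BS^0_2$. Conversely, each
$D\cap[0,a)$ is $M$-finite, so its trace is an $M$-finite subset of $I$ and is
therefore bounded in $I$. This proves (a).

In $\rca$, an unbounded set has a finite subset with $b+1$ elements. A subset
of $D$ cannot have one, because $d\mapsto(d)_0$ maps $D$ injectively into
$[0,b)$. This proves (b).

If (c) fails for $Y$, then for every $M$-finite $s\subseteq[0,b)$ there is
$d\in D$ such that $Y(d)\neq s((d)_0)$. By $\BS^0_2$, such a $d$ can always be
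found below some fixed $a$. But there is no such $d<a$ when $s$ is the trace of
the $M$-finite set $D\cap Y\cap[0,a)$.
\end{proof}

A \emph{separator} of disjoint sets $A_0,A_1$ is a set which includes $A_1$
and is disjoint from $A_0$. We now apply Friedberg's splitting argument
\cite{friedberg} to the complement of $D$, much as it is classically applied to
a maximal set (cf.\ \cite{mp}).

\begin{lemma}\label{lem:split}
There are disjoint $\Sigma_1(Z)$ sets $A_0,A_1$ with
$A_0\cup A_1=M\setminus D$ which have no $Z$-computable separator. The formulas
defining them depend only on $\theta$.
\end{lemma}

\begin{proof}
The $\Sigma_1(Z)$ set $M\setminus D$ is unbounded by Lemma \ref{lem:D}(b), so
it has a canonical $Z$-computable enumeration $(w_t)_{t\in M}$ without
repetitions. We proceed by primitive recursion. At stage $t$, look for the
least $e\le t$ which has not yet been used and for which $\Phi^Z_e(w_t)$
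converges within $t$ steps to some $k\in\{0,1\}$. If there is one, declare it
used and put $w_t$ into $A_{1-k}$. Otherwise, put $w_t$ into $A_0$.

Suppose that $\Phi^Z_e$ is a separator. Then $e$ is never used. By $\IS^0_1$,
there is a stage $t_0>e$ from which on no index below $e$ is used. Hence for
$t\ge t_0$ the computation $\Phi^Z_e(w_t)$ takes more than $t$ steps. Now,
given $x$, find $t\ge t_0$ such that $\Phi^Z_e(x)$ converges within $t$ steps.
Then $x\in D$ exactly if $x$ is not among $w_0,\ldots,w_{t-1}$. Thus
$D\in\X$, which contradicts parts (a) and (b) of Lemma \ref{lem:D}.
\end{proof}

From now on, ``separator'' means a separator of these two sets. A separator is
determined by its trace.

\begin{corollary}\label{cor:almost}
Any two separators in $\X$ have $M$-finite symmetric difference. If
$\tuple{M,\X}\models\wkl$, then $\X$ contains a separator.
\end{corollary}

\begin{proof}
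The symmetric difference is a subset of $D$, so Lemma \ref{lem:D}(b) applies.
The second statement is an instance of $\Sigma^0_1$ separation
\cite[Lemma IV.4.4]{sosoa}.
\end{proof}

\begin{remark}
Every countable model of $\rca$ extends to a model of $\wkl$ with the same
first-order part in which each function is dominated by an old one
\cite[Section 2]{fu}. The usual forcing with trees produces such extensions. If
the old sets are the $Z$-computable ones and $\IS^0_2(Z)$ fails, then no such
extension satisfies $\BS^0_2$. Indeed, otherwise there is a cut $I$ as above,
and the extension contains a separator $Y$ with trace $s\cap I$. Put
$g(x)=s((x)_0)$. The set $C=Y\sd g$ is not $Z$-computable, and it is
$\Sigma_1(Z)$ because $x\in C$ is equivalent to $x\in A_{1-g(x)}$. So, the
settling time of the enumeration of $C$ belongs to the extension and is not
dominated by any $Z$-computable function.
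\end{remark}

\section{Conservation: the exception}

This section is devoted to the counterexample.

\begin{theoremA}
There is an arithmetical formula $\varphi(Y)$, with no other free variables,
such that $\wkl+\BS^0_2$ proves $\exists!Y\,\varphi(Y)$, but $\rca+\BS^0_2$
does not prove $\exists Y\,\varphi(Y)$.
\end{theoremA}

In view of Corollary \ref{cor:almost}, we only need to single out one finite
variant of each separator. By Lemma \ref{lem:D}(c), this is a first-order
matter.

\begin{definition}
Let $I$ be a cut in $M$. For $M$-finite sets $s,t$, write $s\sim t$ if
$(s\sd t)\cap I$ is bounded in $I$. A first-order formula $\kappa$ is a
\emph{selector for $I$} if
\begin{itemize}
\item[(i)] for every $s$ there is $t\sim s$ such that $\kappa(t)$,
\item[(ii)] if $\kappa(s)$, $\kappa(t)$ and $s\sim t$, then $s\cap I=t\cap I$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:model}
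There are a nonstandard model $M\models\BS_2$ and parameter-free formulas
$\iota,\kappa$ such that $\iota$ is $\Sigma_2$ and defines $\omega$ in $M$,
while $\kappa$ is a selector for $\omega$ in $M$.
\end{lemma}

\begin{proof}
We carry out a well-known construction of Paris and Kirby \cite{pk} inside a
model which codes few sets. Let $N\models\PA+\neg\mathrm{Con}(\PA)$ have a
$\Delta_2$ presentation, as provided by the usual proof of the completeness
theorem. Every subset of $\omega$ coded in $N$ is computable from the
presentation, and hence is $\Delta_2$ in the standard model.

Let $\exists z\,\delta(y,z)$ be a universal $\Sigma_1$ formula. In $N$, let
$f(a)$ be the least $a'$ such that
\begin{equation}\label{eq:f}
a'>2^a\ \wedge\ \forall y\le a\,
[\exists z\,\delta(y,z)\rightarrow\exists z\le a'\,\delta(y,z)].
\end{equation}
The function $f$ is total and nondecreasing, and (\ref{eq:f}) is a $\Pi_1$
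definition of $a'\ge f(a)$. Let $M$ be the cut of $N$ determined by the
elements $f^i(0)$, $i\in\omega$. It is proper, since it omits $f^i(0)$ for
nonstandard $i$. Closure under $f$ implies that $M$ is a $\Sigma_1$-elementary
substructure of $N$. In particular, $M$ satisfies $\neg\mathrm{Con}(\PA)$ and
is nonstandard.

Suppose that $M\models\forall x<a\,\exists y\,\pi(x,y)$, where $\pi$ is
$\Pi_1$. Every $c\in N\setminus M$ satisfies
$\forall x<a\,\exists y<c\,\pi(x,y)$ in $N$. The least $c$ satisfying this
formula therefore lies in $M$, and it satisfies the formula in $M$ as well.
Thus $M\models\BS_2$.

Let $\iota(i)$ say that there is a sequence $\tuple{a_0,\ldots,a_i}$ with
$a_{j+1}\ge f(a_j)$ for all $j<i$. This $\Sigma_2$ formula holds in $M$ for
standard $i$. It fails for nonstandard $i$, because a witnessing sequence would
have the same property in $N$, and so we would have $a_i\ge f^i(0)$.

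Using $\iota$, we can refer in $M$ to the structure $\tuple{\omega,+,\cdot}$
and to the usual enumeration $(S_e)_{e\in\omega}$ of its $\Sigma_2$ subsets.
Let $\kappa(s)$ say:
\begin{center}
there is $e\in\omega$ such that $s\cap\omega=S_e$\\
and $S_{e'}\sd S_e$ is unbounded in $\omega$ for all $e'<e$.
\end{center}
Condition (ii) is clear. Condition (i) holds because each $s\cap\omega$ is one
of the sets $S_e$, and each finite variant of a coded subset of $\omega$ is
coded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Take $\iota$ and $\kappa$ from Lemma \ref{lem:model}, and let $\chi$ be the
first-order sentence ``$\iota$ defines a proper cut $I$, and $\kappa$ is a
selector for $I$''. Define $D,A_0,A_1$ from $\iota$ as in Section
\ref{sec:almost}, with $Z=\emptyset$. These definitions involve no parameters.
The formula $\varphi(Y)$ says:
\begin{center}
either $\chi$ fails and $Y=\emptyset$, or $\chi$ holds and $Y$ is a separator\\
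whose trace is $t\cap I$ for some $t$ satisfying $\kappa$.
\end{center}

Consider a model $\tuple{M,\X}$ of $\wkl+\BS^0_2$. If $\chi$ fails, there is
nothing to prove, so assume $\chi$. By Corollary \ref{cor:almost} and Lemma
\ref{lem:D}(c), there is a separator $Y\in\X$, and its trace has the form
$s\cap I$. Choose $t\sim s$ satisfying $\kappa$. The set
$E=\{d\in D:(d)_0\in s\sd t\}$ is $\Pi_1$, and it is bounded by Lemma
\ref{lem:D}(a), so it is $M$-finite. Then $Y\sd E$ belongs to $\X$ and
satisfies $\varphi$.

Now let $Y_0,Y_1\in\X$ satisfy $\varphi$, as witnessed by $t_0,t_1$. Corollary
\ref{cor:almost} and Lemma \ref{lem:D}(a) give $t_0\sim t_1$. Since $\kappa$ is
a selector, $Y_0$ and $Y_1$ have the same trace, so they are equal. Hence
$\wkl+\BS^0_2$ proves $\exists!Y\,\varphi(Y)$.

On the other hand, the model $M$ of Lemma \ref{lem:model} together with its
$\Delta_1$-definable sets satisfies $\rca+\BS^0_2+\chi$. By Lemma
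\ref{lem:split}, none of these sets is a separator, so none satisfies
$\varphi$.
\end{proof}

\section{Conservation: the other levels}\label{sec:other}

We turn to the positive results.

\begin{theoremB}
If $\Gamma$ is a level other than $\BS^0_2$, then $\wkl+\Gamma$ is
$\exists!$-conservative over $\rca+\Gamma$.
\end{theoremB}

We first reduce conservation to the problem of adding a single set.

\begin{definition}
Fix a level $\Gamma$, a model $M$, a set $X\subseteq M$ and an arithmetical
formula $\varphi(X,Y)$. A \emph{$\varphi$-set} is a set $Y\subseteq M$ such
that $\varphi(X,Y)$ holds over $M$. A set $Z$ is \emph{free} if $X\leT Z$,
$\Gamma(Z)$ holds, and $Z$ computes no $\varphi$-set. The \emph{uniqueness
hypothesis} states that each $Z$ with $X\leT Z$ and $\Gamma(Z)$ computes at
most one $\varphi$-set.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $T$ extend $\rca+\Gamma$ by finitely many $\Pi^1_2$ sentences. Suppose that
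whenever $M,X,\varphi$ satisfy the uniqueness hypothesis and $Z$ is free, each
$Z$-computable instance of one of these sentences has a solution $G$ such that
$Z\oplus G$ is free. Then $T$ is $\exists!$-conservative over $\rca+\Gamma$.
\end{lemma}

\begin{proof}
Since $M$ is countable, we can deal with all instances in an $\omega$-chain of
free sets. So, under the uniqueness hypothesis, each free set belongs to a
model of $T$ which has first-order part $M$ and contains no $\varphi$-set.

Assume that $T\vdash\forall X\,\exists!Y\,\varphi$. Let $\tuple{M,\X}$ be a
countable model of $\rca+\Gamma$, and let $X\in\X$. First apply the previous
paragraph to a contradictory formula in place of $\varphi$. This shows that
each $Z$ with $X\leT Z$ and $\Gamma(Z)$ belongs to a model of $T$ with
first-order part $M$. Consequently, the uniqueness hypothesis holds for
$\varphi$, and $\X$ contains at most one $\varphi$-set. Now apply the same
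paragraph to $\varphi$ itself. It shows that $X$ cannot be free, so $X$
computes a $\varphi$-set, which belongs to $\X$.
\end{proof}

Two more lemmas are needed. The first provides a family of paths through a
given tree, indexed by the regular sets $x$. A finite change in $x$ leads to a
path which can be added to the model together with the original one, and yet is
in a weak sense independent of it.

\begin{lemma}\label{lem:paths}
Assume $\IS^0_2(Z)$, and let $T$ be an infinite $Z$-computable binary tree. To
each regular $x\subseteq M$ one can assign a path $G_x$ through $T$, uniformly
arithmetical in $Z$ and $x$, so that the following holds whenever $w$ is
$M$-finite and $y=x\sd w$:
\begin{itemize}
\item[(a)] $(Z\oplus G_x\oplus G_y)''$ is regular and computable from
$Z''\oplus x$,
\item[(b)] if $w\neq\emptyset$, $e<\min w$, and $\Phi_e^{Z\oplus G_x}$ and
$\Phi_e^{Z\oplus G_y}$ are total and equal, then this function is
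$Z$-computable.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the oracle $Z$ from the notation for functionals. By a \emph{class} we
mean the collection of all regular sets satisfying some $M$-finite list of
$\Pi_1(Z)$ conditions. We view its members as $M$-finite tuples of sets. A
class is the set of paths through a $Z$-computable binary tree. Since $M$ is
countable and $\BS^0_1(Z)$ holds, it is nonempty exactly if the tree has nodes
of every length. This is a $\Pi_1(Z)$ property of the list. Let
$\exists v\,\pi(k,v,G,H)$, for $k\in M$, enumerate the $\Sigma_2(Z)$ formulas
with number parameters and set variables $G,H$, where $\pi$ is $\Pi_1(Z)$.

We construct numbers $\ell_i$ and nonempty classes $\cP_i$ of tuples
$(G_\sigma)_{\sigma\in2^{\ell_i}}$. Let $\ell_0=0$, and let $\cP_0$ be the
class of paths through $T$. Suppose that the data of stage $i$ have code $c_i$.
Put $\ell_{i+1}=\ell_i+c_i+1$, and write each string of length $\ell_{i+1}$ as
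$\sigma u$ with $|\sigma|=\ell_i$. Let
\[\cP^*=\{(G_{\sigma u})_{\sigma,u}:
(G_{\sigma u})_{\sigma}\in\cP_i\text{ for every }u\}.\]
This is a power of $\cP_i$, so it is nonempty. We shrink it in two steps. In
both, a \emph{triple} consists of a number below $\ell_{i+1}$ and two strings
of length $\ell_{i+1}$.

\emph{Step 1.} A \emph{box} is an $M$-finite tuple of strings
$(\rho_\tau)_{\tau\in2^{\ell_{i+1}}}$ which is extended coordinatewise by some
member of $\cP^*$. It \emph{splits} the triple $(e,\tau,\tau')$ if the finite
computations $\Phi_e^{\rho_\tau}$ and $\Phi_e^{\rho_{\tau'}}$ give different
values at some argument. The existence of a box splitting at least $r$ triples
is a $\Sigma_2(Z)$ property of $r$. So, we can choose a box which splits as
many triples as possible. Let $\cQ_{i+1}$ consist of the members of $\cP^*$
which extend this box.

\emph{Step 2.} Consider the $M$-finite partial functions $v$ on triples such
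that some member of $\cQ_{i+1}$ satisfies
\begin{equation}\label{eq:decide}
\pi(k,v(k,\tau,\tau'),G_\tau,G_{\tau'})\quad
\text{for all }(k,\tau,\tau')\in\mathrm{dom}(v).
\end{equation}
Again by $\IS^0_2(Z)$, there is such a function $v_{i+1}$ whose domain has the
greatest possible size. Let $\cP_{i+1}$ consist of the members of $\cQ_{i+1}$
which satisfy (\ref{eq:decide}) for $v_{i+1}$. By maximality, every member of
$\cP_{i+1}$ satisfies
\begin{equation}\label{eq:decided}
\exists v\,\pi(k,v,G_\tau,G_{\tau'})\ \leftrightarrow\
(k,\tau,\tau')\in\mathrm{dom}(v_{i+1})
\end{equation}
for all triples.

The requirements on the data of stage $i+1$ are $\Delta_0(Z'')$. Thus, Lemma
\ref{lem:iterate} gives us stages indexed by a cut $J$, and the numbers
$\ell_i$ are cofinal in $M$. For $i\le j$ in $J$, the list defining $\cP_j$
contains a copy of the list defining $\cP_i$ for each suffix $u$ of length
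$\ell_j-\ell_i$. So, if $(G_\tau)_\tau\in\cP_j$, then
$(G_{\sigma u})_\sigma\in\cP_i$ for every such $u$.

For regular $x$, write $x_j$ for its initial segment of length $\ell_j$. The
set of $x_j$-coordinates of members of $\cP_j$ decreases as $j$ grows. Given
$a\in M$, all these coordinates agree below $a$ once $j$ is large enough, by
(\ref{eq:decided}) applied to the formulas ``$m\in G$'' for $m<a$. We let $G_x$
be the limit. It is a path through $T$, and its definition is arithmetical in
$Z$ and $x$.

Let $y=x\sd w$, and let $\ell_j$ exceed all elements of $w$. At later stages,
$x_j$ and $y_j$ are extended by the same suffix. Therefore:
\begin{itemize}
\item[($*$)] for every $a\in M$, some member of $\cP_j$ has $x_j$- and
$y_j$-coordinates which agree below $a$ with $G_x$ and $G_y$, respectively.
\end{itemize}
We claim that for such $j$ and for $k<\ell_j$,
\begin{equation}\label{eq:truth}
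\exists v\,\pi(k,v,G_x,G_y)\ \leftrightarrow\
(k,x_j,y_j)\in\mathrm{dom}(v_j).
\end{equation}
If $v=v_j(k,x_j,y_j)$ is defined, then by ($*$) no initial segments of
$G_x,G_y$ can refute $\pi(k,v,G_x,G_y)$. If it is undefined, then for each $v$
the class of members of $\cP_j$ satisfying $\pi(k,v,G_{x_j},G_{y_j})$ is empty.
The corresponding tree is bounded, so there is $a$ such that each member of
$\cP_j$ refutes this formula by initial segments of length $a$. By ($*$), so do
$G_x,G_y$. This proves (\ref{eq:truth}). Each bounded part of
$(Z\oplus G_x\oplus G_y)''$ can thus be read off from $x_j$, $w$ and $v_j$ for
any large enough $j$, and (a) follows.

For (b), let $F$ be the common function, and take $i$ with
$\ell_i\le\min w<\ell_{i+1}$. Then $e<\ell_{i+1}$, and the strings
$\tau=x_{i+1}$ and $\tau'=y_{i+1}$ have the form $\sigma u$ and $\sigma u'$
with $u\neq u'$. The box chosen at this stage does not split $(e,\tau,\tau')$,
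because $G_x$ extends $\rho_\tau$ and $G_y$ extends $\rho_{\tau'}$. By the
maximality of the box, $\Phi_e^{G_\tau}$ and $\Phi_e^{G_{\tau'}}$ are
compatible for every member of $\cQ_{i+1}$.

Now, $\cQ_{i+1}$ is a product with one factor for each suffix, and
$\tau,\tau'$ belong to different factors. So, compatibility persists when
$G_\tau$ and $G_{\tau'}$ are taken from two different members of $\cQ_{i+1}$.
Every initial segment of $G_y$ extends to the $\tau'$-coordinate of some
member. It follows that $\Phi_e^{G_\tau}\subseteq F$ for every member of
$\cQ_{i+1}$.

The $\Sigma_2(Z)$ formula ``$\Phi_e^G$ is not total'' is false of $G_x$. By
(\ref{eq:decided}) and (\ref{eq:truth}), there is $j>i$ such that it is false
of the $x_j$-coordinate of every member of $\cP_j$. Each of these coordinates
is the $\tau$-coordinate of a member of $\cQ_{i+1}$, so it computes $F$ via
$\Phi_e$. Hence $F(m)=n$ exactly if there is no member of $\cP_j$ for which
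$\Phi_e^{G_{x_j}}(m)$ fails to converge to $n$. This says that a certain class
is empty, which is a $\Sigma_1(Z)$ condition on $m,n$. Thus $F\leT Z$.
\end{proof}

The second lemma says that nothing like a selector exists for subsets of the
whole model.

\begin{lemma}\label{lem:noselector}
Let $\Theta$ be $\IS^0_n$ with $n\ge0$ or $\BS^0_n$ with $n\ge1$, and assume
$\Theta(P)$. Let $\psi(e,x)$ be arithmetical in $P$. Suppose that every
$x\subseteq M$ with $\Theta(P\oplus x)$ satisfies $\psi(e,x)$ for some
$e\in M$. Then there are $e$, a set $x$ with $\Theta(P\oplus x)$, and a
nonempty $M$-finite set $w$ with $\min w>e$, such that both $\psi(e,x)$ and
$\psi(e,x\sd w)$ hold.
\end{lemma}

\begin{proof}
We use external induction on $n$. The two base cases are proved by forcing over
the countable structure $\tuple{M,P}$. Genericity refers to a sufficiently
large countable family of dense sets, closed under the translations
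$x\mapsto x\sd w$ by $M$-finite sets $w$. So, translates of generic sets are
generic, and each arithmetical statement true of a generic set is forced by
some condition.

\emph{Case 1.} $\Theta=\IS^0_0$. Force with $M$-finite binary strings. Generic
sets are regular, so some string $\rho$ forces $\psi(e,x)$ for some $e$. Take a
generic $x$ extending $\rho$, and let $w=\{d\}$ for any $d>\max(e,|\rho|)$.

\emph{Case 2.} $\Theta=\BS^0_1$. We use a version of random forcing (cf.\
\cite{ys}). The \emph{density} of a binary tree at length $m$ is the number of
its nodes of length $m$ divided by $2^m$. It is nonincreasing in $m$. A
$P$-computable binary tree is \emph{wide} if there is a positive $q\in M$ such
that all its densities are at least $1/q$. By $\BS^0_1(P)$ we have:
\begin{itemize}
\item[($\dagger$)] given $M$-finitely many uniformly $P$-computable trees, none
of them wide, and a positive $r\in M$, there are arbitrarily large lengths at
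which all of them have density below $1/r$.
\end{itemize}
Force with wide trees ordered by inclusion. By ($\dagger$), for each $m$ a wide
tree has a wide subtree with a single node of length $m$. So, a generic filter
determines a regular set $x$.

We check that $\BS^0_1(P\oplus x)$ holds. Let $S$ have densities at least
$1/q$, let $a>0$, and let $\theta(i,x)$ be $\Sigma_1(P)$. For $i<a$, let $S_i$
be the tree of those nodes of $S$ which do not provide a witness for
$\theta(i,x)$ below their length. If some $S_i$ is wide, it forces
$\neg\theta(i,x)$. Otherwise, there is a length $m$ at which each $S_i$ has
density below $1/(2qa)$. Remove from $S$ all nodes of length $m$ which lie in
some $S_i$, together with their extensions. The remaining tree has densities at
least $1/(2q)$, and it forces that each $\theta(i,x)$ for $i<a$ has a witness
below $m$.

It follows that some $S$, with densities at least $1/q$, forces $\psi(e,x)$ for
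some $e$. Let $r=2q$ and consider the translates $S\sd\{d\}$ for $e<d\le e+r$.
They have the same densities as $S$. If no two of them had a wide intersection,
then by ($\dagger$) there would be a length at which all pairwise intersections
have density below $1/r^2$. At that length the union would have density at
least $r/q-\binom r2/r^2>1$, which is absurd. So, $S\cap(S\sd w)$ is wide for
some two-element set $w$ with $\min w>e$. If $x$ is generic below this
condition, then both $x$ and $x\sd w$ are generic below $S$.

\emph{Case 3.} $\Theta$ is a level, and the lemma holds for $\Theta^{-1}$. We
have $\IS^0_1(P)$ and $\Theta^{-1}(P')$, and we use a form of jump inversion.
Say that a string \emph{decides} a $\Sigma_1(P)$ formula about $x$ if either it
witnesses the formula or none of its extensions does. For each $m$ there is a
string $\tau$ such that $\sigma\tau$ decides the $k$-th formula for all
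$\sigma\in2^m$ and $k<m$. Indeed, by $\IS^0_1(P)$ we can choose $\tau$ so as to
maximize the number of pairs $(\sigma,k)$ for which $\sigma\tau$ witnesses the
$k$-th formula.

Using Lemma \ref{lem:iterate} with the oracle $P'$, divide $M$ into consecutive
intervals $B_0,C_0,B_1,C_1,\ldots$, indexed by a cut, as follows. The length of
$B_i$ is one more than the code of all earlier data. Then a string $\tau_i$ is
chosen as above for $m=\max B_i+1$, and $C_i$ has length $|\tau_i|$. The
lengths of the $B_i$ are unbounded in $M$. For regular $y$, let $h(y)$ be the
regular set obtained by writing $\tau_i$ on each $C_i$ and writing the bits of
$y$, in order, on $\bigcup_iB_i$.

Whether the $k$-th formula holds of $h(y)$ can be read off from the restriction
of $h(y)$ to $B_0\cup C_0\cup\ldots\cup B_i\cup C_i$, for any $i$ with
$k\le\max B_i$. Thus $(P\oplus h(y))'$ is regular and computable from
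$P'\oplus y$. Consequently, $\Theta^{-1}(P'\oplus y)$ implies
$\Theta(P\oplus h(y))$. Moreover, a nonempty $M$-finite change in $y$ above $e$
causes a nonempty $M$-finite change in $h(y)$ above $e$. It remains to apply
the inductive assumption to $P'$ and the formula $\psi(e,h(y))$.
\end{proof}

\begin{corollary}\label{cor:freepath}
Let $\Gamma$ be a level from $\IS^0_2$ onwards, and assume the uniqueness
hypothesis. If $Z$ is free, then every infinite $Z$-computable binary tree has
a path $G$ such that $Z\oplus G$ is free.
\end{corollary}

\begin{proof}
Take the paths $G_x$ from Lemma \ref{lem:paths}, and suppose that no
$Z\oplus G_x$ is free. Put $\Theta=\Gamma^{-2}$ and $P=Z''$. By Lemma
\ref{lem:paths}(a), $\Theta(P\oplus x)$ implies
$\Gamma(Z\oplus G_x\oplus G_{x\sd w})$ for every $M$-finite $w$. In particular,
it implies that $Z\oplus G_x$ computes a $\varphi$-set.

So, Lemma \ref{lem:noselector} applies to the formula
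``$\Phi_e^{Z\oplus G_x}$ is a $\varphi$-set''. It yields $e$, $x$ and
$y=x\sd w$, with $w\ne\emptyset$ and $e<\min w$, such that
$\Gamma(Z\oplus G_x\oplus G_y)$ holds and both $\Phi_e^{Z\oplus G_x}$ and
$\Phi_e^{Z\oplus G_y}$ are $\varphi$-sets. These two sets are equal by the
uniqueness hypothesis, and hence $Z$-computable by Lemma \ref{lem:paths}(b).
But $Z$ was assumed to be free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wkl}]
For $\Gamma=\IS^0_1$ this is the theorem of \cite{sty}. For the levels from
$\IS^0_2$ onwards, combine Lemma \ref{lem:reduce} with Corollary
\ref{cor:freepath}.
\end{proof}

\section{Conservation: Ramsey's theorem}

It remains to deal with homogeneous sets.

\begin{theoremC}
$\wkl+\RT^2_2+\IS^0_2$ is $\exists!$-conservative over $\rca+\IS^0_2$. For each
level $\Gamma$ from $\BS^0_3$ onwards, $\wkl+\RT^2_{<\infty}+\Gamma$ is
$\exists!$-conservative over $\rca+\Gamma$.
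\end{theoremC}

We build two homogeneous sets which can be added simultaneously, and which have
no information in common beyond a given model of $\wkl$. The construction is a
two-set version of the first-jump control of \cite{cjs}, whose formalization is
studied in \cite{iy}. The way in which the colour is chosen follows an idea of
Monin and Patey \cite{monin}.

\begin{lemma}\label{lem:pair}
Let $\Gamma$ be a level from $\IS^0_2$ onwards. Suppose that $\Gamma(W)$ holds
and that $\cW=\{W_j:j\in M\}$ is a model of $\wkl$ containing $Z$. Let
$c\colon[M]^2\to k$ be $Z$-computable, where $k\in M$, and $k=2$ if
$\Gamma=\IS^0_2$. Then there are infinite $c$-homogeneous sets $H_0,H_1$ such
that $\Gamma(Z\oplus H_0\oplus H_1)$ holds, and every set computable from both
$Z\oplus H_0$ and $Z\oplus H_1$ is computable from $W$.
\end{lemma}

\begin{proof}
By $\Sigma_2(W)$ induction, $\cW$ is closed under joins of $M$-finite length.
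An index $j$ of any $W$-computable set known to lie in $\cW$ can be found by a
$W'$-computable search.

Consider the strings $\rho$ for which there is $y>|\rho|$ with
$W_j(y)=\rho(j)$ for all $j<|\rho|$. They form an infinite $W'$-computable
tree. By Lemma \ref{lem:known}(a), it has a path $U$ such that
$\Gamma^{-1}(P)$ holds for $P=W'\oplus U$. In particular, we have $\IS^0_1(P)$.
Let $\cU=\{W_j:j\in U\}$. By the definition of the tree, all members of $\cU$
are infinite, $\cU$ is closed under $M$-finite intersections, and if
$M$-finitely many members of $\cW$ cover a final segment of $M$, then one of
them is in $\cU$. For $x\in M$, let $A(x)$ be the unique $i<k$ such that
\[N_i(x):=\{y>x:c(x,y)=i\}\in\cU.\]
The function $A$ is $P$-computable.

A \emph{family} is a collection of $M$-finite sets which is $\Sigma_1$ in some
member of $\cW$. A set \emph{avoids} a family if it includes none of its
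members.

\medskip
\noindent\emph{Claim.} There is $i<k$ such that every family avoided by
$A^{-1}(i)$ is avoided by some member of $\cU$.
\medskip

Otherwise, for each $i<k$ there is a family $\cG_i$ which is avoided by
$A^{-1}(i)$ but not by any member of $\cU$. This is a $\Pi_1(P)$ property of
$i$ and an index of $\cG_i$, because $W'$ decides whether a given $W_j$ avoids
a given family. So, the indices can be chosen to form an $M$-finite sequence:
this is trivial for $k=2$, and otherwise it follows from $\BS^0_2(P)$. The
functions $Q\colon M\to k$ such that each $Q^{-1}(i)$ avoids $\cG_i$ are then
the paths through a $k$-branching tree in $\cW$. The tree is infinite, since it
contains all initial segments of $A$. Hence it has a path $Q\in\cW$. One of the
sets $Q^{-1}(i)$ is in $\cU$, which contradicts the choice of $\cG_i$. The
claim is proved.

Fix $i$ as in the claim. From now on, ``homogeneous'' means homogeneous in
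colour $i$. A \emph{condition} is a triple $(F_0,F_1,R)$ in which $F_0,F_1$ are
$M$-finite homogeneous sets, $R\in\cU$, and $R\subseteq N_i(x)$ for all
$x\in F_0\cup F_1$. Let $(\theta_n)_{n\in M}$ enumerate the $\Sigma_1(Z)$
formulas in two set variables. We start with $(\emptyset,\emptyset,M)$. At
stage $n$, given $(F_0,F_1,R)$, consider the family
\[\cG=\{E_0\cup E_1: E_0,E_1\subseteq R\text{ are homogeneous and }
\theta_n(F_0\cup E_0,F_1\cup E_1)\}.\]
Using $P$, search for one of the following two situations. By the claim, the
search terminates.
\begin{itemize}
\item Some $E_0,E_1$ as in the definition of $\cG$ are included in $A^{-1}(i)$.
Then replace each $F_j$ by $F_j\cup E_j$, intersect $R$ with all $N_i(x)$ for
$x\in E_0\cup E_1$, and remove from it all numbers up to the oracle use of a
witness for $\theta_n$.
\item Some $R'\in\cU$ avoids $\cG$. Then replace $R$ by $R\cap R'$.
\end{itemize}
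In both cases, also remove $[0,n]$ from $R$. The result is again a condition.
By $\IS^0_1(P)$, the recursion runs through all $n\in M$. Let $H_j$ be the
union of the sets $F_j$.

Each $H_j$ is homogeneous and $P$-computable. The formula $\theta_n(H_0,H_1)$
holds exactly if the first situation occurred at stage $n$. Hence
$(Z\oplus H_0\oplus H_1)'\leT P$, which gives $\Gamma(Z\oplus H_0\oplus H_1)$.
For the formula ``both sets have an element above $m$'', the second situation
is impossible, since $\{y\}\in\cG$ for every $y>m$ in $R\cap R'$. So, $H_0$ and
$H_1$ are infinite.

Finally, let $Y=\Phi_{e_0}^{Z\oplus H_0}=\Phi_{e_1}^{Z\oplus H_1}$. Let
$\theta_n$ say that these two computations converge to different values at some
argument, and let $(F_0,F_1,R)$ be the condition produced at stage $n$. Then
$\theta_n(F_0\cup E_0,F_1\cup E_1)$ fails for all $M$-finite homogeneous
$E_0,E_1\subseteq R$. We have $Y(m)=v$ exactly if
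$\Phi_{e_0}^{Z\oplus(F_0\cup E_0)}(m)=v$ for some $M$-finite homogeneous
$E_0\subseteq R$. Indeed, a long initial segment of $H_0\setminus F_0$ gives
the right value. A set $E_0$ giving a wrong value would satisfy $\theta_n$
together with a long initial segment $E_1$ of $H_1\setminus F_1$. Thus
$Y\leT Z\oplus R\leT W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rt}]
We verify the assumption of Lemma \ref{lem:reduce}. Corollary
\ref{cor:freepath} takes care of trees. So, assume the uniqueness hypothesis,
let $Z$ be free, and let $c$ be a $Z$-computable colouring with an appropriate
number of colours. By Lemma \ref{lem:known}(b) and Corollary
\ref{cor:freepath}, there is a free set $W$ whose columns form a model of
$\wkl$ containing $Z$. Take $H_0,H_1$ from Lemma \ref{lem:pair}.

Suppose that both $Z\oplus H_0$ and $Z\oplus H_1$ compute $\varphi$-sets. Since
$\Gamma(Z\oplus H_0\oplus H_1)$ holds, they compute the same one. This set is
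then computable from $W$, which is impossible because $W$ is free. Hence one of
$Z\oplus H_0$, $Z\oplus H_1$ is free.
\end{proof}

\begin{remark}
We do not know whether $\rca+\RT^2_2$, without weak K\"onig's lemma, is
$\exists!$-conservative over $\rca+\BS^0_2$. The proof above begins by finding
a free set which codes a model of $\wkl$, and by Theorem \ref{thm:fail} such a
set need not exist at that level.
\end{remark}

\end{document}
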